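\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pf}{\par\noindent{\it proof}\hspace{0.3cm}}
\newcommand{\epf}{\hfill $q.e.d.$\par\medskip}
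\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\hspace{0.3cm}}

\begin{document}

\begin{center}
{\bf\LARGE Higher rank quotients of\\[2mm] compact symmetric spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\vspace{-0.6cm}
\begin{quote}
\small If a compact symmetric space of rank $r$ admits a Riemannian submersion with $k$-dimensional
fibres, then the base is nonnegatively curved and has rank at least $r-k$. Because of this count,
rank rigidity fails in nonnegative curvature. We prove a converse. The count accounts for every
higher rank quotient of an irreducible symmetric space and, if factors of rank one are admitted, for
every normal homogeneous space of higher rank. In particular, if $G$ is simple and $(G,H)$ is not a
symmetric pair, then $G/H$ has rank $\max\{1,\rk G-\dim H\}$.
\end{quote}

\section{Introduction}

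To what extent flat submanifolds determine the geometry of a Riemannian manifold is a basic question
of rigidity theory. A {\it flat} is a complete, flat, totally geodesic immersed submanifold. The
{\it rank} $\rk B$ of a complete manifold $B$ is the largest $r$ such that every geodesic lies in an
$r$-dimensional flat, and $B$ has {\it higher rank} if $\rk B\ge 2$. Ballmann \cite{Ba} and Burns
and Spatzier \cite{BS} proved that a compact, locally irreducible manifold of nonpositive curvature
and higher rank is locally symmetric. This paper deals with the corresponding problem in
nonnegative curvature.

Most known compact manifolds of nonnegative curvature are {\it quotients} of a compact symmetric
space $N$, by which we mean bases of Riemannian submersions $\pi:N\to B$. Examples are the
biquotients and the {\it normal homogeneous spaces} $G/H$, where $G$ is a compact connected Lie
group with a bi-invariant metric. In general the fibres of $\pi$ need not be orbits of a group of
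isometries (compare \cite{KS}). Every quotient satisfies
\begin{equation}\label{count}
\rk B\ \ge\ \rk N-(\dim N-\dim B).
\end{equation}
Indeed, a maximal flat through a horizontal geodesic has at least this many horizontal directions,
and by a theorem of Tapp \cite{Ta} they give a flat in $B$. We call a Riemannian submersion
{\it sharp} if equality holds in (\ref{count}).

Heintze, and Spatzier and Strake, used such quotients to obtain locally irreducible manifolds of
nonnegative curvature and higher rank which are not locally symmetric (see \cite{SS}). The known
rigidity theorems therefore need further hypotheses. Heintze, Palais, Terng and Thorbergsson
\cite{HPTT} assume that the isometry group is transitive on pointed closed flats. Other conditions
on the flats were considered by Eschenburg and Olmos \cite{EO} and by Molina and Olmos \cite{MO},
and Bettiol and Schmidt \cite{BeS} settled dimension three. To our knowledge it has remained open,
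even for normal homogeneous spaces, whether higher rank can have any other cause than
(\ref{count}). For fibres of dimension $\ge\rk N$ the inequality says nothing at all.

Our first result answers this question for all quotients of irreducible symmetric spaces. Nothing is
assumed about the fibres.

\head{Theorem} {\it Let $N$ be a simply connected irreducible symmetric space of compact type and
$\pi:N\to B$ a Riemannian submersion with $\rk B\ge2$. Then $\pi$ is sharp, or $N$ is a simple Lie
group $L$ and, up to the inversion of $L$, $\pi$ is the projection onto a symmetric space $L/K$
followed by a sharp submersion $L/K\to B$.}

\medskip
This determines the rank of the homogeneous spaces of simple groups:

\head{Corollary} {\it Let $G/H$ be normal homogeneous of positive dimension, with $G$ simple. If
$\fh$ is not the fixed algebra of an involution of $\fg$, then
$\rk (G/H)=\max\{1,\rk G-\dim H\}$.}

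\medskip
For normal homogeneous spaces we can drop the irreducibility:

\head{Theorem} {\it Let $G/H$ be any normal homogeneous space. The identity component of $H$ has a
closed normal subgroup $H'$ such that $G/H'\to G/H$ is sharp and $G/H'$ is locally a product of a
symmetric space and of normal homogeneous spaces of rank one.}

\medskip
Section 2 collects the facts on Jacobi fields and the results from the literature that we use. In
section 3 we study a linear subspace of a compact Lie algebra near a generic vector. We find that it
splits into root spaces and that brackets of different root spaces are controlled. In section 4 we
show that these relations, together with an isotropy condition, produce ideals and an involution.
The first Theorem is proved in section 5, the Corollary and the second Theorem in section 6.
Inhomogeneous quotients of reducible spaces are not classified here.

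\section{Preliminaries}

All Lie algebras are compact and carry an invariant inner product. The centralizer of $v\in\fg$ is
denoted by $\fg_v$. When $v$ is fixed we write
\[ D:=\ad v,\qquad \fg_0:=\fg_v,\qquad \bar\fg:=D\fg=\fg_0^{\bot}, \]
and $y=y_0+\bar y$ for the corresponding decomposition of a vector. Likewise $\bar V$ is the
orthogonal projection of a subspace $V$ to $\bar\fg$. The operator $D$ is skew and invertible on
$\bar\fg$. A {\it symmetric decomposition} $\fg=\fk\oplus\fp$ is the eigenspace decomposition of a
nontrivial involutive automorphism, and $\rk\fp$ is the rank of the associated symmetric space.

Let $N$ be a compact symmetric space and $\fg$ the Lie algebra of its Killing fields. For $x\in N$
we have the orthogonal Cartan decomposition $\fg=\fk_x\oplus\fp_x$, and we identify $T_xN$
isometrically with $\fp_x$. The value of $X\in\fg$ at $x$ is its $\fp_x$-component. Two tangent
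vectors span a plane of curvature zero if and only if they commute.

Let $v\in\fp_x$, $\gamma(t)=\exp(tv)x$ and $\fp_0:=\fp_x\cap\fg_0$. The elements of $\fp_0$ are the
parallel Jacobi fields along $\gamma$. The covariant derivative of $X\in\fg$ along $\gamma$ is the
restriction of $-DX$, and every Jacobi field along $\gamma$ can be written uniquely as
\begin{equation}\label{jac}
X+tP,\qquad X\in\fp_0\oplus\bar\fg,\quad P\in\fp_0 .
\end{equation}
On Killing fields the symplectic form
$\omega(J_1,J_2)=\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle$ is given by
\begin{equation}\label{om}
\omega(X,Y)=-\langle DX,Y\rangle .
\end{equation}

Now let $\pi:N\to B$ be a smooth Riemannian submersion with horizontal spaces
$\cH_x\subset\fp_x\subset\fg$, and let $0\ne v\in\cH_x$. The variations of $\gamma$ by horizontal
geodesics of the same speed which start on the fibre of $x$ give a Lagrangian subspace $\Lambda$ of
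the space of normal Jacobi fields. It contains the {\it holonomy fields}, which come from the
horizontal lifts of $\pi\circ\gamma$. Evaluation at any time $t$ maps the holonomy fields
isomorphically onto the vertical space at $\gamma(t)$. For a holonomy field $J$, the derivative
$J'(t)$ is the value of a fixed tensor field on $(\dot\gamma(t),J(t))$.

The following lemma is due to Tapp \cite{Ta}. We give a proof in the form that we need.

\begin{lemma}[Tapp]\label{tapp}
Every holonomy field has $P=0$ in {\rm(\ref{jac})}. If $w\in\cH_x$ commutes with $v$, then
$w\in\cH_{\gamma(t)}$ for all $t$.
\end{lemma}

\pf Let $J=X+tP$ be a holonomy field. Choose $t_n\to\infty$ with $\exp(t_nv)\to e$. Then
$\dot\gamma(t_n)\to v$, $J(t_n)/t_n\to P$ and $J'(t_n)/t_n\to0$. So $P$ is vertical at $x$, and the
holonomy field with initial value $P$ is the parallel field $P$. Hence $0=\omega(J,P)=\|P\|^2$. For
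$w$ as in the statement it follows that $\langle J(t),w\rangle=\langle X,w\rangle$ is constant, and
this constant is zero. \epf

From Wilking's paper \cite{Wi} we need Corollary 10, and a fact established there in the proof of
Theorem 2. Both hold on every complete manifold of nonnegative curvature.

\begin{lemma}[Wilking]\label{wil}
{\rm(a)} $\Lambda$ is spanned by its parallel elements and those of its elements which vanish
somewhere.

{\rm(b)} The points which can be joined to a given point by broken horizontal geodesics form an
immersed submanifold, the dual leaf. A normal vector of a dual leaf and a horizontal vector always
span a plane of curvature zero.
\end{lemma}

We also use the following two theorems.

\begin{theorem}[Berndt and Olmos \cite{BO}]\label{bo}
If $\fg=\fk\oplus\fp$ belongs to an irreducible symmetric space, then every proper Lie triple system
in $\fp$ has codimension at least $\rk\fp$.
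\end{theorem}

\begin{theorem}[Heintze, Palais, Terng and Thorbergsson \cite{HPTT}]\label{hptt}
Let $G/H$ be a compact Riemannian homogeneous space. If some closed flat meets all $H$-orbits, and
always orthogonally, then $G/H$ is a symmetric space.
\end{theorem}

\section{Commuting vectors in a linear subspace}

In this section $V$ is an arbitrary linear subspace of a compact Lie algebra $\fg$.

\begin{definition}
{\rm The {\it rank} of $V$ is $\rk V:=\min_{v\in V}\dim(V\cap\fg_v)$. A vector $v\in V$ is
{\it generic} if it minimizes both $\dim\fg_v$ and $\dim(V\cap\fg_v)$ on $V$.}
\end{definition}

The generic vectors form a nonempty Zariski open subset of $V$. We fix a generic $v$ and put
$\fa:=V\cap\fg_0$. Then $\dim V=\rk V+\dim\bar V$.

\begin{lemma}\label{first}
$[V,\fg_0]\subset\bar\fg$ and $[V,\fa]\subset DV$. In particular, $\fa$ lies in the centre of
$\fg_0$.
\end{lemma}

\pf Let $y\in V$ and $z\in\fg_0$. For small $t$ the map $\ad(v+ty)$ has constant rank. So there is
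a smooth curve $z(t)$ with $z(0)=z$ and
\begin{equation}\label{curve}
[v+ty,z(t)]=0 .
\end{equation}
Differentiation gives $[y,z]=-D\dot z(0)$. The restriction of $\ad(v+ty)$ to $V$ has constant rank
as well, so for $z\in\fa$ the curve can be chosen in $V$. Finally,
$[\fa,\fg_0]\subset\fg_0\cap\bar\fg=0$. \epf

\begin{corollary}\label{rank}
If $N\to B$ is a Riemannian submersion from a compact symmetric space, then
$\rk B=\min_x\rk\cH_x$.
\end{corollary}

\pf By O'Neill's formula the tangent space of a flat in $B$ lifts to an abelian subspace of
$\cH_x$. Conversely, every generic vector of $\cH_x$, and hence by continuity every vector, lies in
an abelian subspace $\fa\subset\cH_x$ of dimension $\rk\cH_x$. By Lemma \ref{tapp} the flat
$\exp(\fa)x$ is horizontal, so it projects to a flat. \epf

\head{Remark} The same argument shows that $\rk B$ is the least nullity of a Jacobi operator of
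$B$. So our results also hold for the weaker notions of rank defined by parallel Jacobi fields or by
planes of curvature zero.

\medskip
The operators $D^{-1}\ad w$, $w\in\fa$, are symmetric on $\bar\fg$ and commute. Their common
eigenspaces give an orthogonal decomposition
\[ \bar\fg=\fg_1\oplus\ldots\oplus\fg_m,\qquad \ad w|\fg_i=\lambda_i(w)\,D|\fg_i . \]
The $\lambda_i\in\fa^{\ast}$ are distinct and satisfy $\lambda_i(v)=1$, so they are pairwise
linearly independent. From now on the indices $i,j,k,l$ run from $1$ to $m$. A subspace
$A\subset\bar\fg$ is called {\it graded} if it is the sum of the spaces $A_i:=A\cap\fg_i$.

The weights of $\fa$ on $\fg_i\otimes\mathbb{C}$ are nonzero multiples of $\lambda_i$. Therefore
\begin{equation}\label{cross}
[\fg_i,\fg_i]\subset\fg_0\oplus\fg_i,\qquad
[\fg_i,\fg_j]\subset\bigoplus_{k\ne i,j}\fg_k\quad (i\ne j).
\end{equation}
Let $A\subset\fg_i$ and $A'\subset\fg_j$ be subspaces with $i\ne j$, and let $C$ be graded. Then
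\begin{equation}\label{twist}
[A,A']\subset C\quad\Longleftrightarrow\quad [DA,A']\subset DC .
\end{equation}
To see this, choose $w\in\ker\lambda_j$ with $\lambda_i(w)=1$ and $\lambda_k(w)\ne0$ for all
$k\ne j$. For $y\in A$ and $y'\in A'$ we have $[Dy,y']=[w,[y,y']]$, and on each $\fg_k$ with
$k\ne j$ the map $\ad w$ is a nonzero multiple of $D$.

\begin{lemma}\label{key}
Let $E_i:=V\cap(\fg_0\oplus\fg_i)$. Then $\bar V=\bigoplus_i\bar E_i$, and
$[E_i,E_j]\subset D\bar V$ for $i\ne j$.
\end{lemma}

\pf By Lemma \ref{first} the space $\bar V$ is invariant under all $D^{-1}\ad w$, $w\in\fa$. So it
is graded, which is the first claim.

Let $y\in E_i$ and $z\in E_j$. Choose $w\in\fa$ with $\lambda_i(w)=0$ and $\lambda_j(w)=1$. For
small $t$ the vector $v+ty$ is generic and commutes with $w$. Lemma \ref{first}, applied to $v+ty$,
gives $z(t)\in V$ with
\[ [w,z]=[v+ty,z(t)] . \]
Since $[w,z]=[v,z]$ and $\ad(v+ty)|V$ has constant rank, we can take $z(t)$ smooth with $z(0)=z$.
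Differentiation gives $[y,z]=-D\dot z(0)\in D\bar V$. \epf

\begin{lemma}\label{reg}
Let $\fg=\fk\oplus\fp$ belong to an irreducible symmetric space and $0\ne V\subset\fp$. If
$\bar V=\bar\fp$ for some generic $v\in V$, then $v$ is regular in $\fp$. Hence
$\dim\fp-\dim V=\rk\fp-\rk V$.
\end{lemma}

\pf Let $y\in V$ and $z,z'\in\fg_0$. The second derivative of (\ref{curve}) shows that
$[y,\dot z(0)]\in\bar\fg$, so $\dot z(0)$ is orthogonal to $[y,z']$. Put $X:=D^{-1}\bar y$. By Lemma
\ref{first} and its proof, $[y,z']=D[X,z']$ and the $\bar\fg$-component of $\dot z(0)$ is $-[X,z]$.
Thus $\langle[X,z],D[X,z']\rangle=0$ for all $z,z'\in\fg_0$. By the Jacobi identity this gives
\[ \langle[X,DX],[z,z']\rangle=2\,\langle[X,z],D[X,z']\rangle=0 . \]
By assumption $X$ can be any element of $\bar\fk$.

Choose a maximal abelian subspace of $\fp$ containing $v$, and let $H_\alpha$ be the vector dual to
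the restricted root $\alpha$. If $\beta(v)\ne0$ and $X\ne0$ lies in the root space $\fk_\beta$, then
$[X,DX]$ is a nonzero multiple of $H_\beta$. If $\alpha(v)=0$, then $H_\alpha\in[\fg_0,\fg_0]$. So
the roots which vanish on $v$ are orthogonal to all others. The root system is irreducible and
$v\ne0$, so no root vanishes on $v$. \epf

\section{Construction of the symmetric pair}

We keep $\fg$, $v$, $\fa$ and the spaces $\fg_i$. Throughout this section
$\bar\fg=\fu\oplus\fe$ is an orthogonal decomposition into graded subspaces such that
\begin{eqnarray}
& & D\fu\subset\fe, \label{iso}\\
& & [\fe_i,\fe_j]\subset D\fe\qquad(i\ne j). \label{br}
\end{eqnarray}
In the applications $\fu$ will consist of vertical Killing fields. Condition (\ref{iso}) says that
$\fu$ is isotropic for (\ref{om}), and (\ref{br}) will come from Lemma \ref{key}. We have no direct
information on brackets inside one $\fg_i$ and will recover them from the other root spaces. This
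idea is familiar from the theory of isoparametric submanifolds (compare Heintze and Liu \cite{HL}).

\subsection{Wide ideals}

\begin{definition}
{\rm A simple ideal of $\fg$ is {\it wide} if the projection of $\fa$ to it has dimension at
least two.}
\end{definition}

Let $\fw$ be the sum of the wide ideals. Let $\fr_i$ be the sum of the simple ideals for which the
projection of $\fa$ has kernel $\ker\lambda_i$, and let $\fz$ be the sum of the centre and the
simple ideals commuting with $\fa$. Then
\[ \fg=\fz\oplus\fr_1\oplus\ldots\oplus\fr_m\oplus\fw,\qquad
\fg_i=\bar\fr_i\oplus(\fg_i\cap\fw). \]

\begin{lemma}\label{wide}
Assume $\fg=\fw$. Then the following holds.

{\rm(a)} For each $j$ the space $\bigoplus_{k\ne j}\fg_k$ generates $\fg$. So its centralizer is
zero.

{\rm(b)} If $I$ is graded and $[\fg_i,I_j]\subset I$ for all $i\ne j$, then $I=\bar\fs$ for an ideal
$\fs$ of $\fg$.
\end{lemma}

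\pf (a) This space is normalized by its orthogonal complement $\fg_0\oplus\fg_j$, so it generates
an ideal. The complementary ideal commutes with the hyperplane $\ker\lambda_j$ of $\fa$. It
therefore contains no wide ideal and is zero.

(b) We first note that $\fg_j$ is spanned by the $\fg_j$-components of the brackets
$[\fg_k,\fg_l]$ with $j,k,l$ distinct. Indeed, by (\ref{cross}) a vector of $\fg_j$ orthogonal to
these brackets commutes with all $\fg_k$, $k\ne j$, and so vanishes by (a).

The orthogonal complement $I'$ of $I$ in $\bar\fg$ satisfies the same hypothesis as $I$. Hence
$[I_k,I'_l]\subset I\cap I'=0$ for $k\ne l$. It follows that $I_j$ is spanned by the
$\fg_j$-components of the brackets $[I_k,I_l]$ with $j,k,l$ distinct. A vector of $I'_j$ commutes
with such a bracket and with all its components outside $\fg_j$. So it commutes with $I_j$. Thus
$[I,I']=0$. Since $I+I'$ generates $\fg$, the spaces $I$ and $I'$ generate complementary
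ideals. \epf

\subsection{The splitting of $\fu$}

Let $\ff:=D^{-1}\fe$. This is the orthogonal complement of $D\fu$ in $\bar\fg$. By (\ref{iso}) we
have $\fu\subset\ff$, and so $\bar\fg=\ff+D\ff$. From (\ref{twist}) and (\ref{br}) we get
\begin{equation}\label{loop}
[D^a\ff_i,D^b\ff_j]\subset D^{a+b}\ff\qquad(i\ne j,\ a,b\in\mathbb{Z}).
\end{equation}

\begin{lemma}\label{split}
$\fu$ is the sum of its intersections with $\fr_1,\ldots,\fr_m$ and $\fw$.
\end{lemma}

\pf It suffices to prove this for $\ff$. Let $\ff'$ be the smallest graded subspace containing all
$[\ff_j,\ff_k]$ with $j\ne k$. Then $\ff'\subset\ff\cap\fw$. Let $y\in\ff_i$ be orthogonal to
$\ff'$, and let $j\ne i$. The space $[y,\ff_j]$ lies in $\bigoplus_{k\ne i,j}\ff_k$ and is
orthogonal to this sum. So $[y,\ff_j]=0$, and (\ref{twist}) gives $[y,D\ff_j]=0$. Thus $y$ commutes
with $\fg_j$ for all $j\ne i$. By Lemma \ref{wide}(a) its $\fw$-component vanishes, that is,
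$y\in\fr_i$. \epf

Conditions (\ref{iso}) and (\ref{br}) therefore pass to $\fw$, with $\fa$ and $v$ replaced by their
projections.

\begin{lemma}\label{ideal}
If $\fg=\fw$, then $\fu\oplus D\fu=\bar\fs$ for an ideal $\fs$ of $\fg$.
\end{lemma}

\pf Let $\fn:=\ff\cap\fe$, so that $\bar\fg=\fu\oplus D\fu\oplus\fn$ orthogonally. Let $i\ne j$. By
(\ref{loop}) we have $[\ff_i,\fn_j]\subset\fn$. In particular $[\fn_i,\fn_j]$ and $[\fu_i,\fn_j]$
lie in $\fn$. On the other hand, for $k\ne j$,
\[ \langle[\fu_i,\fn_j],\fn_k\rangle=\langle\fu_i,[\fn_j,\fn_k]\rangle=0 . \]
So $[\fu_i,\fn_j]=0$, and $[D\fu_i,\fn_j]=0$ by (\ref{twist}). Hence Lemma \ref{wide}(b) applies to
$\fn$, and we take for $\fs$ the complementary ideal. \epf

\subsection{The involution}

\begin{lemma}\label{inv}
Let $\fg$ be simple and wide, and assume $\fe=D\fu$. Then there is a symmetric decomposition
$\fg=\fk\oplus\fp$ with $v\in\fp$, $\bar\fk=\fu$ and $\bar\fp=\fe$.
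\end{lemma}

\pf Here $\ff=\fu$. We first show $D^2\fu=\fu$. The operator $-D^2$ is positive definite on
$\bar\fg$, so the spaces $D^{2n}\fu$ converge in the Grassmannian as $n\to\infty$. The limit $F$ is
graded and $D^2F=F$. Put $Q:=DF$. Passing to the limit in (\ref{loop}) we get, for $i\ne j$,
\begin{eqnarray*}
& & [\fu_i+F_i,F_j]\subset F,\qquad [\fu_i+F_i,Q_j]\subset Q,\\
& & [\fe_i+Q_i,F_j]\subset Q,\qquad [\fe_i+Q_i,Q_j]\subset F .
\end{eqnarray*}
By Lemma \ref{wide}(b) we have $F+Q=\bar\fg$. The sum is direct because
$\dim F=\dim Q=\frac12\dim\bar\fg$. Write $y\in\fu_i$ as $y_F+y_Q$. For $j\ne i$ the relations above
show that $[y_Q,F_j]$ and $[y_Q,Q_j]$ lie in $F\cap Q=0$. So $y_Q=0$ by Lemma \ref{wide}(a). This
proves $F=\fu$ and $Q=\fe$.

Let $\theta$ be the map of $\bar\fg$ which is $1$ on $\fu$ and $-1$ on $\fe$. It preserves each
$\fg_i$ and anticommutes with $D$, and
\begin{equation}\label{theta}
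\theta[y,z]=[\theta y,\theta z]\qquad(y\in\fg_i,\ z\in\fg_j,\ i\ne j).
\end{equation}
For $\epsilon=\pm$ let $\fg_0^\epsilon$ be the set of $c\in\fg_0$ with
$\theta\circ\ad c\circ\theta=\epsilon\ad c$ on $\bar\fg$. We put
\[ \fk:=\fg_0^+\oplus\fu,\qquad\fp:=\fg_0^-\oplus\fe . \]
For the relations $[\fk,\fk]\subset\fk$, $[\fk,\fp]\subset\fp$, $[\fp,\fp]\subset\fk$ only the
brackets inside one $\fg_j$ remain to be checked.

So let $y,z\in\fg_j$ be eigenvectors of $\theta$ and let $\epsilon$ be the product of their
eigenvalues. Write $c:=[y,z]=c_0+\bar c$, where $\bar c\in\fg_j$. The space
$R:=\bigoplus_{k\ne j}\fg_k$ is a faithful module for $\fg_0\oplus\fg_j$ by Lemma \ref{wide}(a). By
(\ref{theta}) we have $\theta\circ\ad c\circ\theta=\epsilon\ad c$ on $R$. With respect to the
summands of $R$ the maps $\theta$ and $\ad c_0$ are block diagonal, while the diagonal blocks of
$\ad\bar c$ vanish by (\ref{cross}). So the identity holds for $c_0$ and $\bar c$ separately. By
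(\ref{theta}) the elements $\theta\bar c$ and $\epsilon\bar c$ then act in the same way on $R$, so
they are equal. For $y'\in\fg_j$ the same argument gives
$\theta[c_0,y']=\epsilon[c_0,\theta y']$. Hence $c_0\in\fg_0^\epsilon$, as required.

Thus $\fk+\fp$ is a subalgebra containing $\bar\fg$. By Lemma \ref{wide}(a) it equals $\fg$, and
$\fg_0^+\cap\fg_0^-=0$. \epf

Lemmas \ref{split}, \ref{ideal} and \ref{inv} together give:

\begin{theorem}\label{alg}
Assume {\rm(\ref{iso})} and {\rm(\ref{br})}. Then $\fw$ is a direct sum of ideals $\fs\oplus\fs'$
such that
\[ \fu=(\fu\cap\fr_1)\oplus\ldots\oplus(\fu\cap\fr_m)\oplus(\fu\cap\fs),\qquad
\bar\fs=(\fu\cap\fs)\oplus D(\fu\cap\fs). \]
If $\fs$ is simple, then it has a symmetric decomposition $\fs=\fk\oplus\fp$ with
$\pr_\fs v\in\fp$, $\bar\fk=\fu\cap\fs$ and $\bar\fp=\fe\cap\fs$.
\end{theorem}

\section{Quotients of irreducible symmetric spaces}

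Let $N$ be a simply connected irreducible symmetric space of compact type and $\pi:N\to B$ a
Riemannian submersion with $\rk B\ge2$. Either $\fg$ is simple, or $N$ is a simple Lie group. In the
second case $\fg$ has two simple ideals, and $\fp_x$ is the graph of $-\varphi$ for an isomorphism
$\varphi$ between them.

The functions $\dim\fg_v$ and $\dim(\cH_x\cap\fg_v)$ are upper semicontinuous on the horizontal
bundle, so they are locally constant on an open dense subset. We call the vectors in this subset
{\it good}. A good vector $v\in\cH_x$ is generic in $\cH_x$. We fix one and use the notation of
section 3 for $V=\cH_x$. By Corollary \ref{rank} we have $\dim\fa\ge2$, so all simple ideals of
$\fg$ are wide. Let $\gamma(t)=\exp(tv)x$ and
\[ \fu:=\{X\in\bar\fg\ |\ X\mbox{ is vertical along }\gamma\}, \]
and let $\fe$ be the orthogonal complement of $\fu$ in $\bar\fg$.

Jacobi fields are real analytic, and the holonomy fields form a basis of the vertical space at each
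point of $\gamma$. So a Killing field which is vertical at $\gamma(t)$ for small $t$ is vertical for
all $t$. For every $\delta>0$ this gives
\begin{equation}\label{span}
\fe=\sum_{|t|<\delta}\bar\cH_{\gamma(t)}=\sum_{t\in\mathbb{R}}\bar\cH_{\gamma(t)} .
\end{equation}

\begin{lemma}\label{isotropic}
$D\fu\subset\fe$.
\end{lemma}

\pf Let $X\in\fu$ and $J\in\Lambda$. If $J(t)=0$ for some $t$, then $J'(t)$ is horizontal, because
$\omega(J,\cdot)$ vanishes on the holonomy fields. Hence $\omega(X,J)=0$. If $J$ is parallel, then
$J\in\fp_0$ and $\omega(X,J)=0$ by (\ref{om}). By Lemma \ref{wil}(a) we get $\omega(X,\Lambda)=0$.
As $X$ is normal to $\gamma$ and $\Lambda$ is Lagrangian, $X\in\Lambda$. Therefore
$\langle D\fu,\fu\rangle=0$. \epf

For $w\in\fa$ we define $E_i(w):=\cH_{\exp(w)x}\cap(\fg_0\oplus\fg_i)$.

\begin{lemma}\label{brackets}
The space $\fe$ is graded and satisfies {\rm(\ref{br})}. If $y\in E_i(tv)$ with $t$ small and
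$j\ne i$, then $[y_0,\fe_j]\subset D\fe_j$.
\end{lemma}

\pf By Lemma \ref{tapp} the space $\fa$ is horizontal at every point $\exp(w)x$. For small $w$ the
vector $v$ is good at this point, and its horizontal centralizer is again $\fa$. So Lemma \ref{key}
applies to $\cH_{\exp(w)x}$ with the same spaces $\fg_i$. By (\ref{span}), $\fe$ is graded and
$\fe_i$ is spanned by the $\bar E_i(tv)$ with $t$ small.

The elements of $E_i(w)$ commute with $\ker\lambda_i$. Lemma \ref{tapp} therefore shows that
$E_i(w)$ depends only on $\lambda_i(w)$:
\[ E_i(w)=E_i(\lambda_i(w)v). \]
In particular $\bar\cH_{\exp(w)x}\subset\fe$ for small $w$. Now let $i\ne j$ and let $s,t$ be small.
There is a small $w\in\fa$ with $\lambda_i(w)=t$ and $\lambda_j(w)=s$. Lemma \ref{key} at the point
$\exp(w)x$ gives
\[ [y,z]\in D\fe\qquad\mbox{for }y\in E_i(tv),\ z\in E_j(sv). \]
The $\fg_j$-component of $[y,z]$ is $[y_0,\bar z]$, and its component in
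$\bigoplus_{k\ne i,j}\fg_k$ is $[\bar y,\bar z]$. Since $D\fe$ is graded, both lie in $D\fe$. \epf

So Theorem \ref{alg} applies. It gives an ideal $\fs$ of $\fg$ with $\bar\fs=\fu\oplus D\fu$.

\begin{lemma}\label{proper}
$\fs\ne\fg$.
\end{lemma}

\pf Otherwise $\fe=D\fu\ne0$. By (\ref{span}) there is some $y\in\cH_{\gamma(t)}$ with
$\bar y\ne0$. The Killing field $X:=D^{-1}\bar y$ lies in $\fu\cap\fk_{\gamma(t)}$. It is vertical
along $\gamma$ and vanishes at $t$, so $X'(t)=-\bar y$ is vertical. This contradicts
$\langle\bar y,y\rangle\ne0$. \epf

\begin{definition}
{\rm Let $\fs=\fk\oplus\fp$ be a symmetric decomposition of a proper simple ideal of $\fg$. It is
{\it adapted} to a horizontal geodesic $c$ if $\pr_\fs\cH_{c(t)}\subset\fp$ for all $t$ and
$\dim\fp-\dim B<\rk\fp$.}
\end{definition}

\begin{lemma}\label{cases}
If $\fs=0$, then $\pi$ is sharp. If $\fs\ne0$, then $N$ is a Lie group and $\fs$ has a symmetric
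decomposition adapted to $\gamma$.
\end{lemma}

\pf By Lemma \ref{tapp} the holonomy fields form a subspace of $\fp_0\oplus\bar\fg$. Its projection
to $\fp_0$ has kernel contained in $\fu$ and image orthogonal to $\fa$. So
$\dim N-\dim B\le\dim\fp_0-\dim\fa+\dim\fu$, which means
\begin{equation}\label{dim}
\dim\bar\cH_x\ \ge\ \dim\bar\fp_x-\dim\fu .
\end{equation}
If $\fs=0$, then $\bar\cH_x=\bar\fp_x$. Lemma \ref{reg} gives $\rk\cH_x=\rk N-(\dim N-\dim B)$. By
Corollary \ref{rank} and (\ref{count}), $\pi$ is sharp.

Let $\fs\ne0$. By Lemma \ref{proper}, $N$ is a group and $\fs$ is one of the two simple ideals. Let
$\fs=\fk\oplus\fp$ be as in Theorem \ref{alg}. Let $y\in E_i(tv)$ with $t$ small, and let $b$ be its
orthogonal projection to $\fk$. Since $y$ is orthogonal to $\bar\fk=\fu$, $b$ lies in $\fg_0$ and is
the $\fk$-component of $y_0$. For $j\ne i$, Lemma \ref{brackets} gives $[y_0,\bar\fp_j]\subset\fk$.
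Hence $[b,\bar\fp_j]=0$. Applying $D$ we get $[b,\bar\fk_j]=0$ as well, so $b=0$ by Lemma
\ref{wide}(a). Thus the Killing fields in $\fk$ are vertical at $\gamma(t)$ for small $t$, and then
for all $t$. This says $\pr_\fs\cH_{\gamma(t)}\subset\fp$.

The projection $\fp_x\to\fs$ is bijective and maps $\bar\fp_x$ onto $\bar\fs$, and $\pr_\fs v$ is
generic in $V:=\pr_\fs\cH_x$. By (\ref{dim}) we have
$\dim\bar V\ge\dim\bar\fs-\dim\bar\fk=\dim\bar\fp$. So Lemma \ref{reg} applies to $V\subset\fp$ and
gives $\dim\fp-\dim B=\rk\fp-\rk V<\rk\fp$. \epf

It remains to show that the decomposition does not depend on the geodesic.

\begin{lemma}\label{global}
If $\pi$ is not sharp, then one symmetric decomposition is adapted to all horizontal geodesics.
\end{lemma}

\pf By Lemma \ref{cases} every good geodesic has an adapted decomposition. The involutions of a
compact simple Lie algebra form finitely many conjugacy classes, each of them compact. So for each
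of the two simple ideals $\fs$ the set
\[ S(\fs):=\{\mbox{horizontal unit vectors whose geodesic has an adapted decomposition of }\fs\} \]
is closed, and the two sets cover the horizontal unit sphere bundle. By Theorem \ref{bo} we have:

\medskip
$(\ast)$\quad If $\fs=\fk\oplus\fp$ is adapted to $c$, then $\fp$ is the Lie triple system generated
by $\pr_\fs\cH_{c(t)}$, for every $t$.
\medskip

Suppose that both ideals have decompositions $\fk\oplus\fp$ and $\fk'\oplus\fp'$ adapted to $c$. The
geodesic symmetry at $c(t)$ interchanges the ideals and preserves $\cH_{c(t)}$. By $(\ast)$ it
interchanges $\fp$ and $\fp'$. So the transvections along $c$ preserve $\fp$. For
$u:=\pr_\fs\dot c(0)\in\fp$ this gives $[u,\fp]\subset\fp\cap\fk=0$, hence $u=0$, which is
impossible. So the two closed sets are disjoint. The horizontal unit sphere bundle is connected
since $\dim B\ge2$. Therefore it equals $S(\fs)$ for one ideal $\fs$.

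By $(\ast)$ all horizontal geodesics through a point $q$ have the same adapted decomposition
$\fs=\fk(q)\oplus\fp(q)$. It is therefore constant on each dual leaf. A normal vector of the dual
leaf at $q$ commutes with $\cH_q$ by Lemma \ref{wil}(b). Its projection to $\fs$ commutes with
$\fp(q)$ by $(\ast)$, so the vector is zero. All dual leaves are thus open, and there is only
one. \epf

In the situation of Lemma \ref{global} the Killing fields in $\fk$ are vertical everywhere. After
composing $\pi$ with the inversion of $N=L$, if necessary, they generate the right translations by a
connected symmetric subgroup $K\subset L$. So $\pi$ induces a Riemannian submersion $L/K\to B$. The
space $L/K$ is simply connected and its algebra of Killing fields is simple. By Lemmas \ref{proper}
and \ref{cases} the induced submersion is sharp. We have proved:

\begin{theorem}\label{main}
Let $N$ be a simply connected irreducible symmetric space of compact type and $\pi:N\to B$ a
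Riemannian submersion with $\rk B\ge2$. Then $\pi$ is sharp, or $N$ is a simple Lie group $L$ and,
up to the inversion of $L$, $\pi$ is the projection onto a symmetric space $L/K$ followed by a sharp
submersion $L/K\to B$.
\end{theorem}

\section{Normal homogeneous spaces}

Let $G$ be a compact connected Lie group with a bi-invariant metric and $H$ a closed subgroup. From
now on $\fg$ and $\fh$ are their Lie algebras and $\fm:=\fh^{\bot}$. By Corollary \ref{rank} we have
$\rk(G/H)=\rk\fm$.

\begin{corollary}
Let $G$ be simple and $H\ne G$. If $\fh$ is not the fixed algebra of an involution of $\fg$, then
$\rk(G/H)=\max\{1,\rk G-\dim H\}$.
\end{corollary}

\pf We may assume that $G$ is simply connected. By (\ref{count}) it suffices to show that
$G\to G/H$ is sharp if $\rk(G/H)\ge2$. If it is not, then by Theorem \ref{main} $\fh$ contains the
fixed algebra $\fk$ of an involution. As $\fk$ is a maximal subalgebra, $\fh=\fk$. \epf

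For general $G$ we consider the number
\[ d(\fg,\fh):=\dim\fm-\rk\fm . \]
It is additive for direct sums of pairs, and for $H'\subset H$ the submersion $G/H'\to G/H$ is sharp
if and only if $d(\fg,\fh')=d(\fg,\fh)$. In the rest of this section we only use ideals which are
sums of simple ideals and possibly the whole centre. There are finitely many of them, and they
belong to closed subgroups.

\begin{lemma}\label{induction}
There are a decomposition $\fg=\bigoplus_\nu\fg^\nu$ into ideals and subalgebras $\fh^\nu$, each
equal to $\fh\cap\fg^\nu$ or to $0$, such that
\[ d(\fg,\fh)=\sum_\nu d(\fg^\nu,\fh^\nu) \]
and each normal homogeneous space $G^\nu/H^\nu$ is locally symmetric or has rank one.
\end{lemma}

\pf We use induction on $\dim\fg$. Choose $v\in\fm$ such that for each of our ideals $\fg'$ the
vector $\pr_{\fg'}v$ is generic in $\pr_{\fg'}\fm$. Put $\fe:=\bar\fm$. Its orthogonal complement in
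$\bar\fg$ is $\fu=\fh\cap\bar\fg$, and $d(\fg,\fh)=\dim\fe$. From $[\fh,\fm]\subset\fm$ we get
$D\fu\subset\fm\cap\bar\fg\subset\fe$. By Lemma \ref{key} the space $\fe$ is graded, and (\ref{br})
follows from that lemma by taking components as in the proof of Lemma \ref{brackets}. So Theorem
\ref{alg} applies.

Suppose first that $\fg=\fg'\oplus\fg''$ with nonzero ideals such that
$\fu=(\fu\cap\fg')\oplus(\fu\cap\fg'')$. Then $\fe=\pr_{\fg'}\fe\oplus\pr_{\fg''}\fe$. The
orthogonal complement of $\pr_{\fg'}\fm$ in $\fg'$ is $\fh\cap\fg'$, and likewise for $\fg''$. By
the choice of $v$,
\[ d(\fg,\fh)=d(\fg',\fh\cap\fg')+d(\fg'',\fh\cap\fg''), \]
and we apply the induction hypothesis to both summands.

Now suppose that there is no such decomposition. By Theorem \ref{alg}, $\fg$ equals one of the
ideals $\fz$, $\fr_i$, $\fs'$, $\fs$.

If $\fg=\fz$, then $\fm=\fa$ is abelian and $G/H$ is flat. If $\fg=\fr_i$, then $\ker\lambda_i=0$
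and $G/H$ has rank one.

If $\fg=\fs'$, then $\fu=0$, so $\fg$ is simple and $\bar\fm=\bar\fg$. We identify $\fg$ with the
antidiagonal of $\fg\oplus\fg$ and apply Lemma \ref{reg}. It gives
$d(\fg,\fh)=\dim\fg-\rk G=d(\fg,0)$. So we can replace $\fh$ by $0$, and $G$ is symmetric.

If $\fg=\fs$, then $\fe=D\fu\subset\fm$. Hence
\[ \fm=\fa\oplus[\fh,v],\qquad \fg_0=\fa\oplus(\fh\cap\fg_0). \]
By the second equation the flat $\Sigma:=\exp(\fa)H$ in $G/H$ is an orbit of the compact connected
group with Lie algebra $\fg_0$. So $\Sigma$ is closed. By the first equation $\fa$ is the normal
space of an orbit of the isotropy representation, so it meets every orbit in $\fm$. Therefore
$\Sigma$ meets all $H$-orbits in $G/H$. It does so orthogonally, because
$\langle\mathrm{Ad}(\exp w)\fh,\fa\rangle=0$ for $w\in\fa$. By Theorem \ref{hptt}, $G/H$ is
symmetric. \epf

The sum $\fh':=\bigoplus_\nu\fh^\nu$ is an ideal of $\fh$ and belongs to a closed connected subgroup
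$H'$. The space $G/H'$ is locally the product of the spaces $G^\nu/H^\nu$, and
$d(\fg,\fh')=d(\fg,\fh)$. This proves:

\begin{theorem}\label{hom}
Let $G/H$ be any normal homogeneous space. The identity component of $H$ has a closed normal
subgroup $H'$ such that $G/H'$ is locally a product of a symmetric space and of normal homogeneous
spaces of rank one, and
\[ \rk(G/H)=\rk(G/H')-\dim(H/H') . \]
\end{theorem}

\head{Remark} Conversely, the right hand side is a lower bound for $\rk(G/H)$ for all closed
subgroups $H'\subset H\subset G$. One only has to intersect the abelian subspaces of
$(\fh')^{\bot}$ with $\fm$.

\head{Examples}
\begin{enumerate}
\item {\it Simple groups:}\hspace{0.3cm} For $n\ge3$ every space $SU(n)/S^1$ has rank exactly $n-2$.
The flag manifolds $G/T$ of a simple group have rank one. So does the normal metric on
$Spin(8)/G_2$, although this space is diffeomorphic to $S^7\times S^7$.

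\item {\it The second case of Theorem \ref{main}:}\hspace{0.3cm} Let $n\ge4$. The circle
$\{\mathrm{diag}(z,\ldots,z,z^{1-2n})\}$ acts on $SU(2n)/Sp(n)$ with all isotropy groups equal to
$\{\pm1\}$. The quotient is a manifold of rank $n-2$. It is also a quotient of $SU(2n)$, and this
submersion is not sharp.

\item {\it Factors of rank one:}\hspace{0.3cm} For $n\ge2$ the normal homogeneous sphere
$SU(n+1)/SU(n)$ is not symmetric and has rank one. The quotient of a product of $s$ such spheres by
the diagonal Hopf action is normal homogeneous of rank at least $s-1$.
\end{enumerate}

\head{Open questions:}
\begin{enumerate}
\item Does Theorem \ref{hom} extend to biquotients of nonsimple groups, or to all quotients of
reducible symmetric spaces?

\item Is every compact manifold of nonnegative curvature, up to coverings, the base of a sharp
submersion from a product of a symmetric space and nonnegatively curved manifolds of rank one?
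\end{enumerate}

\end{document}
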